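\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremPlane}{Theorem \ref{plane}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\kk}{{\bf k}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\SL}{\mathbb{S}_\lambda}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\St}{St}

\begin{document}

\title{Homogeneous Supernatural Bundles in Positive Characteristic}
\author{Claude}
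\date{Autonomous unpublished manuscript}

\begin{abstract}
In characteristic zero, Schur functors of the cotangent sheaf $\Omega$ of $\PP^n$ give supernatural bundles with every root sequence. We determine exactly when this construction works in characteristic $p$. The bundle $\SL\Omega$ has the cohomology table predicted by Bott's theorem if and only if the Weyl module of $\GL_n$ with highest weight $\lambda$ is irreducible. Up to direct sums, no other polynomial functor of $\Omega$ is supernatural. On the projective plane we show that every root sequence is nevertheless realized by a homogeneous bundle, in every characteristic.
\end{abstract}

\maketitle

\section{Introduction}

Supernatural bundles are the building blocks for cohomology tables of vector bundles on projective space over an algebraically closed field $\kk$. Recall that a bundle on $\PP^n$ is \emph{supernatural} if its Hilbert polynomial has $n$ distinct integer roots and each twist has at most one non-zero cohomology group. In their proof of the Boij--S\"oderberg conjectures, Eisenbud and Schreyer \cite{ES} constructed such bundles with arbitrary roots over any field, by pushing forward line bundles along finite maps which are not equivariant for the general linear group. In characteristic zero there is also a homogeneous construction. By Bott's theorem \cite{Bott}, Schur functors of the cotangent sheaf $\Omega$ realize all root sequences \cite[Theorem 5.6]{ESW}, \cite[Theorem 6.2]{ES}. The equivariant pure resolutions of Eisenbud, Fl{\o}ystad, and Weyman \cite{EFW} also require characteristic zero. In positive characteristic Bott's theorem fails, and one is left with two questions. When does the construction by Schur functors still work? When it fails, is there a homogeneous substitute?

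The first question is part of the problem, stated by Kyomuhangi, Marangone, Raicu, and Reed \cite[Problem 1.2]{KMRR}, of describing the cohomology table of $\mathcal P(\Omega)$ for a polynomial functor $\mathcal P$. They solve it for divided powers, building on \cite{GR}, and point out that exterior powers form the only other family for which the answer is known. Two older results are close to ours. Griffith \cite{Griffith} determined the vanishing of line bundle cohomology for $\mathrm{SL}_3$, which covers Schur functors on $\PP^2$. Andersen \cite{Andersen} showed that Bott's theorem persists for weights which are minimal for the strong linkage order.

We answer the first question for all $n$, all partitions, and all primes. Let $\RR=\Omega(1)$, and for a $\GL_n$-module $M$ let $M(\RR)$ be the associated bundle. Every polynomial functor of $\RR$ has this form. We write $\nu_p$ for the $p$-adic valuation.

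\begin{theorem}\label{main}
Suppose that $\kk$ has characteristic $p>0$. Let $z_1>\dots>z_n$ be integers, let $Z=\{z_1,\dots,z_n\}$, and put $\lambda_i=z_i+i$. The following are equivalent.
\begin{enumerate}
\item[$i)$] The bundle $\SL\RR$ on $\PP^n$ is supernatural with roots $Z$, that is, it has the same cohomology table as in characteristic zero.
\item[$ii)$] For some finite dimensional $\GL_n$-module $M$, the bundle $M(\RR)$ is supernatural with roots $Z$.
\item[$iii)$] The Weyl module of $\GL_n$ with highest weight $\lambda$ is irreducible.
\item[$iv)$] Whenever $x<a<b<y$ are integers with $x,y\in Z$, $a,b\notin Z$, and $a+b=x+y$, one has $\nu_p(a-x)=\nu_p(b-x)$.
\end{enumerate}
Moreover, every $M$ as in $ii)$ is a direct sum of copies of $\SL\kk^n$.
\end{theorem}

The equivalence of $iii)$ and $iv)$ is a form of Jantzen's irreducibility criterion. The new content is the link with cohomology, which is proved in Section \ref{results}. For example, on $\PP^2$ the conditions hold exactly when $z_1-z_2=up^r$ with $1\le u<p$. Thus, for fixed $p$, most root sequences cannot be obtained from any polynomial functor. This does not rule out other homogeneous bundles, and in Section \ref{applications} we answer the second question for the plane.

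\begin{theorem}\label{plane}
Suppose that $\kk$ has characteristic $p>0$, and let $z_1>z_2$ be integers. For every sufficiently large power $q$ of $p$ there is a $\GL_3$-equivariant supernatural bundle on $\PP^2$ with roots $z_1,z_2$ and rank $(z_1-z_2)q^3$.
\end{theorem}

The proof combines two familiar tools. One is tensoring with a large Steinberg module to remove higher group cohomology, as in the work of Haboush \cite{Haboush} and Andersen \cite{AndersenFrob}. The other is the unobstructedness of bundles on the plane, as in Hirschowitz--Laszlo \cite{HL}. We do not settle the second question for $n\ge3$ when condition $iv)$ fails.

\section{Supernatural Bundles}\label{bundles}

From now on $\kk$ has characteristic $p>0$, and group representations are rational. Let $V=\kk^{n+1}$ and $G=\GL(V)$, and let $\PP^n$ be the space of one dimensional quotients of $V$, with tautological sequence
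\[
0\longrightarrow\RR\longrightarrow V\otimes\OO\longrightarrow\OO(1)\longrightarrow0 .
\]
A bundle is \emph{acyclic} if all of its cohomology groups vanish.

\begin{definition}
Let $z_1>\dots>z_n$ be integers, and put $z_0=\infty$ and $z_{n+1}=-\infty$. A non-zero bundle $E$ on $\PP^n$ is \emph{supernatural with roots} $z_1,\dots,z_n$ if $H^j(E(t))=0$ unless $z_j>t>z_{j+1}$.
\end{definition}

The next lemma is the usual argument for Castelnuovo--Mumford regularity.

\begin{lemma}\label{roots}
A non-zero bundle $E$ is supernatural with roots $z_1,\dots,z_n$ if and only if $E(z_1),\dots,E(z_n)$ are acyclic.
\end{lemma}

\begin{proof}
One direction is clear. For the other, the Koszul resolution of $\OO(1)$ shows that $H^j(E(t+1))=0$ whenever $H^{j+s}(E(t-s))=0$ for all $s\ge0$. Since $z_j-s\ge z_{j+s}$ when $j+s\le n$, descending induction on $j$ and ascending induction on $t$ give $H^j(E(t))=0$ for $j\ge1$ and $t\ge z_j$. The same statement for $E^*$ gives, by Serre duality, $H^j(E(t))=0$ for $j<n$ and $t\le z_{j+1}$.
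\end{proof}

For a weight $\mu$ of a general linear group, let $\mathsf H(\mu)=R\ind_B(\mu)$ be the cohomology complex of the corresponding line bundle on the flag variety. Here $B$ is the Borel subgroup of negative roots. If $\mu$ is dominant, write $\nabla(\mu)$, $\Delta(\mu)$, and $L(\mu)$ for the Schur, Weyl, and simple modules. We use the following standard facts.
\begin{enumerate}
\item[(F1)] If $\mu$ is dominant then $\mathsf H(\mu)=\nabla(\mu)$, in degree zero. If $\mu_j-\mu_{j+1}=-1$ for some $j$, then $\mathsf H(\mu)=0$. In all cases the Euler characteristic of $\mathsf H(\mu)$ is the Weyl character $\chi(\mu)$ \cite[II.4.5, II.5.4, II.5.10]{Jantzen}.
\item[(F2)] For dominant $\mu$ and $\nu$, the group $\Ext^j(\Delta(\mu),\nabla(\nu))$ is $\kk$ if $j=0$ and $\mu=\nu$, and is zero otherwise \cite[II.4.13]{Jantzen}.
\item[(F3)] If $\lambda$ is dominant and $w$ lies in the Weyl group, then every composition factor $L(\nu)$ of the cohomology of $\mathsf H(w\cdot\lambda)$ has $\nu\le\lambda$ \cite{Andersen}, \cite[II.6.13]{Jantzen}.
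\end{enumerate}
Recall that $\chi(\mu)$ is alternating in the \emph{shifted entries} $\mu_j-j$. It vanishes if two of them agree, and different sets of distinct shifted entries give linearly independent characters. For a weight $\mu$ of $\GL_n$, let $Z(\mu)=\{\mu_1-1,\dots,\mu_n-n\}$. Thus $Z=Z(\lambda)$ in Theorem \ref{main}.

Write $\PP^n=G/P$, where $P\supset B$ has Levi subgroup $\GL_1\times\GL_n$. The bundle $M(\RR)(t)$ corresponds to the $P$-module $\kk_t\otimes M$, on which the unipotent radical acts trivially, and $\SL\RR=\nabla(\lambda)(\RR)$. Transitivity of induction gives, for every weight $\mu$ of $\GL_n$,
\begin{equation}\label{transitive}
\mathsf H(t,\mu_1,\dots,\mu_n)=R\ind_P^G\big(\kk_t\otimes\mathsf H(\mu)\big).
\end{equation}

\begin{example}\label{example}
Let $n=p=2$ and $\lambda=(2,0)$, so that $Z=\{1,-2\}$. Condition $iv)$ fails for $(x,a,b,y)=(-2,-1,0,1)$. The bundle $\Sym^2\RR$ has the quotient $\bigwedge^2\RR\cong\OO(-1)$, so $H^2(\Sym^2\RR(-2))\ne0$. The divided power $D^2\RR$ has $\OO(-1)$ as a subbundle, so $H^0(D^2\RR(1))\ne0$. Each of the two bundles is acyclic at the other root. The proof of Theorem \ref{plane} finds a common deformation of them, after both are tensored with a Steinberg module.
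\end{example}

\section{Main results}\label{results}

The proof of Theorem \ref{main} rests on four lemmas. Lemma \ref{summand} shows that irreducibility is sufficient. Lemmas \ref{character} and \ref{slice} prepare an induction on $n$ for the converse, and Lemma \ref{numerical} gives the numerical criterion. Throughout, $\lambda$ is a dominant weight of $\GL_n$ and $z_i=\lambda_i-i$.

\begin{lemma}\label{summand}
If $\Delta(\lambda)$ is irreducible, then $\SL\RR(z_i)$ is acyclic for $i=1,\dots,n$.
\end{lemma}

\begin{proof}
We have $\Delta(\lambda)=L(\lambda)=\nabla(\lambda)$. For dominant $\nu<\lambda$, the module $L(\nu)$ lies in the triangulated category generated by the $\nabla(\nu')$ with $\nu'\le\nu$, and also in the one generated by the $\Delta(\nu')$ with $\nu'\le\nu$. Hence (F2) gives
\[
\Ext^*(L(\lambda),L(\nu))=0=\Ext^*(L(\nu),L(\lambda)),\qquad \Ext^{>0}(L(\lambda),L(\lambda))=0 .
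\]
Consider a bounded complex of $\GL_n$-modules whose cohomology has finite length, with all highest weights at most $\lambda$. By these vanishings, it splits in the derived category as a sum of shifts of $L(\lambda)$ and a complex in which $L(\lambda)$ does not occur.

Apply this to $\mathsf H(\mu)$, where
\[
\mu=(z_i+1,\ \lambda_1+1,\dots,\lambda_{i-1}+1,\ \lambda_{i+1},\dots,\lambda_n).
\]
The shifted entries of $\mu$ are $z_i,z_1,\dots,z_{i-1},z_{i+1},\dots,z_n$, so (F3) applies. The Euler characteristic is $\pm\chi(\lambda)$, so $L(\lambda)$ does occur. Thus a shift of $\nabla(\lambda)$ is a direct summand of $\mathsf H(\mu)$. By \eqref{transitive}, a shift of $R\Gamma(\SL\RR(z_i))$ is a direct summand of $\mathsf H(z_i,z_i+1,\mu_2,\dots,\mu_n)$, which is zero by (F1).
\end{proof}

\begin{lemma}\label{character}
Let $M$ be a finite dimensional $\GL_n$-module such that $M(\RR)(z_i)$ is acyclic for all $i$. Then $\ch M=m\,\chi(\lambda)$ for some $m\ge0$.
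\end{lemma}

\begin{proof}
Write $\ch M=\sum c_\mu\chi(\mu)$, with $\mu$ dominant. By \eqref{transitive}, the equivariant Euler characteristic of $M(\RR)(t)$ is $\sum c_\mu\chi(t,\mu)$. The terms with $t\in Z(\mu)$ vanish. The remaining characters $\chi(t,\mu)$ are linearly independent, because the sets $Z(\mu)\cup\{t\}$ are distinct. So $c_\mu\ne0$ forces $z_i\in Z(\mu)$ for all $i$, that is, $\mu=\lambda$.
\end{proof}

For a $\GL_n$-module $M$, let $M_w$ be the sum of the weight spaces whose weight has first coordinate $w$. It is a module over the subgroup $\GL_{n-1}$ acting on the remaining coordinates. Let $\RR'$ be the tautological subbundle on $\PP^{n-1}$.

\begin{lemma}\label{slice}
Let $n\ge2$, and let $M$ be finite dimensional with $M_w=0$ for $w>c$. For $t<c$ and all $j$, the group $H^j(\PP^{n-1},M_c(\RR')(t))$ is isomorphic to a subspace of $H^{j+1}(\PP^n,M(\RR)(t-1))$.
\end{lemma}

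\begin{proof}
Put $E=M(\RR)$. Write $V=\kk v\oplus V'$, and let $\mathbb G_m$ act with weight $1$ on $v$ and weight $0$ on $V'$. The hyperplane $\{v=0\}\cong\PP^{n-1}$ is fixed pointwise. On it $\OO(1)$ has weight $0$, and $\RR$ restricts to $\OO v\oplus\RR'$. So the weight $w$ part of the restriction of $E(s)$ is $M_w(\RR')(s)$. Multiplication by $v$ gives long exact sequences of weight spaces
\begin{equation}\label{les}
H^j(E(s))_w\to H^j(M_w(\RR')(s))\to H^{j+1}(E(s-1))_{w-1}\to H^{j+1}(E(s))_w .
\end{equation}
For $w>c$ the terms on the hyperplane vanish. Therefore
\[
H^j(E(t))_c\cong H^j(E(t+l))_{c+l}\qquad\text{for all }l\ge0 .
\]
For $l\gg0$ the right side vanishes when $j>0$, by Serre vanishing. It also vanishes for $j=0$. Indeed, on the affine space $\{v\ne0\}$ the bundle $\RR$ is equivariantly isomorphic to $V'\otimes\OO$, the bundle $\OO(1)$ is generated by $v$, and functions have non-positive weights. So sections of $E(t+l)$ have weights at most $t+l<c+l$. Thus $H^j(E(t))_c=0$ for all $j$, and \eqref{les} with $s=t$ and $w=c$ proves the lemma.
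\end{proof}

\begin{lemma}\label{numerical}
Conditions $iii)$ and $iv)$ of Theorem \ref{main} are equivalent.
\end{lemma}

\begin{proof}
By Jantzen's sum formula \cite[II.8.19]{Jantzen}, the module $\Delta(\lambda)$ is irreducible if and only if
\[
\sum_{i<j}\ \sum_{0<c<z_i-z_j}\nu_p(c)\,\chi(\lambda^{i,j,c})=0 ,
\]
where $\lambda^{i,j,c}$ is obtained by replacing the shifted entries $z_i$ and $z_j$ with $z_j+c$ and $z_i-c$. Put $x=z_j$ and $y=z_i$. The character $\chi(\lambda^{i,j,c})$ is zero unless the two new entries are distinct and lie outside $Z$. In that case call them $a<b$. The values $c=a-x$ and $c=b-x$ give opposite characters. Together they contribute $\pm\big(\nu_p(a-x)-\nu_p(b-x)\big)$ times the Weyl character of the set $(Z\setminus\{x,y\})\cup\{a,b\}$. This set determines $x,y,a,b$, so there is no further cancellation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
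Lemmas \ref{roots} and \ref{summand} give $iii)\Rightarrow i)$, and $i)\Rightarrow ii)$ is trivial. By Lemma \ref{numerical}, it remains to show that if $M(\RR)$ is supernatural with roots $Z$, then $M$ is a sum of copies of $\nabla(\lambda)$ and $\Delta(\lambda)$ is irreducible. By Lemma \ref{character}, $\ch M=m\chi(\lambda)$ with $m\ge1$. We use induction on $n$. The case $n=1$ follows from the character alone, so let $n\ge2$.

\medskip\noindent\textbf{Step 1.} \emph{Every simple submodule $L(\mu)\subset M$ has $\mu=\lambda$.} Since $\mu\le\lambda$, we have $\mu_1\le\lambda_1$.

Suppose that $\mu_1<\lambda_1$. Then $(z_1,\mu)$ is a dominant weight of $G$. The sum of the weight spaces of $L(z_1,\mu)$ with first coordinate $z_1$ is a quotient $P$-module, isomorphic to $\kk_{z_1}\otimes L(\mu)$ \cite[II.2.11]{Jantzen}. Frobenius reciprocity now gives $H^0(M(\RR)(z_1))\ne0$, a contradiction.

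So $\mu_1=\lambda_1$, and the highest weight vector of $L(\mu)$ lies in $M'=M_{\lambda_1}$. For $i\ge2$ we have $z_i+1<\lambda_1$. Lemma \ref{slice} therefore shows that $M'(\RR')$ is acyclic at the twists $z_2+1,\dots,z_n+1$. These are the elements of $Z(\bar\lambda)$, where $\bar\lambda=(\lambda_2,\dots,\lambda_n)$. By Lemma \ref{roots} and induction, $M'$ is a sum of copies of the irreducible module $\nabla(\bar\lambda)$. All its highest weight vectors have weight $\bar\lambda$, so $\mu=\lambda$.

\medskip\noindent\textbf{Step 2.} \emph{$M\cong\nabla(\lambda)^{\oplus m}$.} The weight $\lambda$ is the highest weight of $M$ and has multiplicity $m$. Frobenius reciprocity gives a map $M\to\nabla(\lambda)^{\oplus m}$ which is bijective on the $\lambda$-weight spaces. By Step 1 its kernel contains no simple submodule, so it is injective. Both sides have the same dimension.

\medskip\noindent\textbf{Step 3.} \emph{$\Delta(\lambda)$ is irreducible.} By Serre duality the bundle $M^*(\RR)$ is supernatural as well. Steps 1 and 2 apply to it, so $M^*$ is a sum of Schur modules. Hence $M\cong\Delta(\lambda)^{\oplus m}$, and $\Delta(\lambda)\cong\nabla(\lambda)$ by the Krull--Schmidt theorem. The head and the socle of this module are both $L(\lambda)$, which occurs in it only once. So the module is irreducible.
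\end{proof}

\section{Applications and Future Work}\label{applications}

We first record two consequences of Theorem \ref{main}, and then turn to the plane.

\begin{corollary}
Let $\lambda$ be a partition with at most $n$ parts. Some group $H^j(\PP^n_\Z,\SL\RR(t))$ has $p$-torsion if and only if condition $iv)$ fails for $Z(\lambda)$.
\end{corollary}

\begin{proof}
By the universal coefficient theorem, there is no $p$-torsion exactly when the cohomology tables in characteristics $0$ and $p$ agree.
\end{proof}

A non-zero bundle $E$ on $\PP^n$ is an \emph{Ulrich bundle} for $\OO(d)$ if $E(-d),\dots,E(-nd)$ are acyclic. In characteristic zero, a Schur functor gives one for every $n$ and $d$ \cite{ESW}.

\begin{corollary}
Let $n\ge2$ and $d=up^r$ with $p\nmid u$. There is an Ulrich bundle for $\OO(d)$ of the form $M(\RR)$ if and only if $u=1$ or $(n-1)u<p$.
\end{corollary}

\begin{proof}
We test $iv)$ for $Z=\{-d,\dots,-nd\}$. Here $y-x=ld$ with $1\le l\le n-1$, and the numbers $a-x$ and $b-x$ have sum $ld$ and are not multiples of $d$. If one of their valuations is less than $r$, the two agree. This is always the case when $u=1$. If $(n-1)u<p$, both numbers are less than $p^{r+1}$, so in the remaining case both valuations equal $r$.

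Now let $u\ge2$ and $(n-1)u>p$; equality cannot occur. Put $l=\lfloor p/u\rfloor+1$. Then $l\le n-1$ and $l<p$. The positive numbers $p^{r+1}$ and $ld-p^{r+1}$ are not multiples of $d$ and have valuations $r+1$ and $r$. So $iv)$ fails.
\end{proof}

For the rest of the paper $n=2$ and $G=\GL_3$. For a power $q$ of $p$, let $\rho=(2,1,0)$ and let $\St=\nabla((q-1)\rho)$ be the Steinberg module. It is irreducible, so it equals $\Delta((q-1)\rho)$, and it has dimension $q^3$ \cite[II.3.18]{Jantzen}. Call a finite dimensional $G$-module \emph{$q$-small} if $(q-1)\rho+\mu$ is dominant for each of its weights $\mu$. Any given module is $q$-small for $q\gg0$.

\begin{lemma}\label{steinberg}
If $Y$ is $q$-small, then $H^j(G,\End(\St)\otimes Y)=0$ for $j>0$.
\end{lemma}

\begin{proof}
By the tensor identity and (F1), the module $\St\otimes Y=\ind_B^G(\kk_{(q-1)\rho}\otimes Y)$ has a filtration by Schur modules. The group in question is $\Ext^j_G(\St,\St\otimes Y)$, which vanishes by (F2).
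\end{proof}

We restate the second theorem of the introduction before proving it.

\begin{theoremPlane}
Suppose that $\kk$ has characteristic $p>0$, and let $z_1>z_2$ be integers. For every sufficiently large power $q$ of $p$ there is a $\GL_3$-equivariant supernatural bundle on $\PP^2$ with roots $z_1,z_2$ and rank $(z_1-z_2)q^3$.
\end{theoremPlane}

\begin{proof}
Let $\lambda=(z_1+1,z_2+2)$, and put $M_1=\nabla(\lambda)$ and $M_2=\Delta(\lambda)$. These $\GL_2$-modules have dimension $z_1-z_2$ and the same semisimplification $M_0$. Put $E_i=M_i(\RR)$ for $i=0,1,2$. We have $\mathsf H(\lambda)=M_1$, and Serre duality on $\PP^1$ gives $\mathsf H(z_2+1,z_1+2)=M_2[-1]$. By \eqref{transitive} and (F1),
\begin{equation}\label{oneroot}
E_1(z_1)\ \text{ and }\ E_2(z_2)\ \text{ are acyclic.}
\end{equation}
We also have
\begin{equation}\label{unobstructed}
\Ext^2(E_0,E_0)=\Hom(E_0,E_0(-3))^*=0 .
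\end{equation}
Indeed, the pullback of $E_0^*\otimes E_0(-3)$ to the flag variety is filtered by line bundles with weights $(-3,c,-c)$. None of these is dominant, so none has a non-zero section.

Choose $N$ such that $E_0(N)$ is globally generated and has no higher cohomology, and let $W_0=H^0(E_0(N))$. Let $q$ be so large that the $G$-modules $\End(W_0)$, $\End(E_0)$, and $\Ext^1(E_0,E_0)$ are $q$-small. Put $W=\St\otimes W_0$ and $F=\St\otimes E_0$. The evaluation sequence
\begin{equation}\label{evaluation}
0\longrightarrow K\longrightarrow W\otimes\OO(-N)\longrightarrow F\longrightarrow0
\end{equation}
defines a $G$-fixed point $x$ of the Quot scheme $Q$ of $W\otimes\OO(-N)$. We show that the fixed subscheme $Q^G$ is smooth at $x$, and that its component through $x$ contains both $\St\otimes E_1$ and $\St\otimes E_2$.

\medskip\noindent\textbf{Step 1.} \emph{$Q^G$ is smooth at $x$.} Apply $\Hom(-,F)$ to \eqref{evaluation}. Since $F(N)$ has no higher cohomology, $\Ext^1(K,F)\cong\Ext^2(F,F)$, which is zero by \eqref{unobstructed}. So $Q$ is smooth at $x$. Its tangent space $T=\Hom(K,F)$ fits into an exact sequence of $G$-modules
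\[
0\longrightarrow\End(F)\longrightarrow\End(W)\longrightarrow T\longrightarrow\Ext^1(F,F)\longrightarrow0 .
\]
Each of the three terms other than $T$ has the form $\End(\St)\otimes Y$ with $Y$ $q$-small. By Lemma \ref{steinberg}, $H^1(G,T)=0$.

Let $A'\to A$ be a surjection of local Artinian $\kk$-algebras whose kernel $I$ is killed by the maximal ideal. Consider an $A$-point of $Q^G$ centered at $x$. Its lifts to $A'$-points of $Q$ form a non-empty affine space over $T\otimes I$. The group $G$ acts on this space by affine transformations, with linear part the representation $T\otimes I$. Since $H^1(G,T\otimes I)=0$, some lift is fixed. So $Q^G$ is smooth at $x$. Let $Q_0$ be the unique irreducible component of $Q^G$ through $x$.

\medskip\noindent\textbf{Step 2.} \emph{For $i=1,2$, some point of $Q_0$ has quotient isomorphic to $\St\otimes E_i$.} A composition series of $M_i$ gives equivariant subbundles
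\[
0=E^0\subset E^1\subset\dots\subset E^l=E_i,\qquad \bigoplus_j E^j/E^{j-1}\cong E_0 .
\]
Put $E^j=E_i$ for $j>l$. The Rees module $\mathcal E=\bigoplus_j s^jE^j$ is an equivariant bundle on $\PP^2\times\operatorname{Spec}\kk[s]$. Its fiber is $E_0$ at $s=0$ and $E_i$ at every $s\ne0$.

By the choice of $N$, no $E^j(N)$ has higher cohomology. So we have exact sequences
\[
0\longrightarrow U^{j-1}\longrightarrow U^j\longrightarrow C^j\longrightarrow0,
\]
where $U^j=H^0(E^j(N))$ and $\bigoplus_jC^j\cong W_0$. Every weight of $\Hom(C^j,U^{j-1})$ is a weight of $\End(W_0)$. By Lemma \ref{steinberg}, these sequences split after tensoring with $\St$. The splittings give a $G$-linear map $W\to\St\otimes H^0(\mathcal E(N))$, and hence an equivariant map of bundles
\[
W\otimes\OO(-N)\longrightarrow\St\otimes\mathcal E
\]
on $\PP^2\times\operatorname{Spec}\kk[s]$. At $s=0$ this is the surjection in \eqref{evaluation}, so it is surjective over an open neighborhood of $0$. We obtain a morphism from an irreducible curve to $Q^G$ whose image contains $x$. The image lies in $Q_0$, and the points with $s\ne0$ have quotient $\St\otimes E_i$.

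\medskip\noindent\textbf{Step 3.} \emph{Conclusion.} For $i=1,2$, let $Q_i\subset Q_0$ be the set of quotients whose twist by $z_i$ is acyclic. It is open by semicontinuity, and non-empty by Step 2 and \eqref{oneroot}. Since $Q_0$ is irreducible, $Q_1\cap Q_2$ contains a $\kk$-point. The corresponding quotient $E$ is a $G$-equivariant coherent sheaf on a homogeneous space, so it is a vector bundle. It has the same rank $(z_1-z_2)q^3$ as $F$, and it is supernatural by Lemma \ref{roots}.
\end{proof}

In particular, every Veronese surface carries a homogeneous Ulrich bundle in every characteristic. We also obtain a characteristic free form of one family of resolutions from \cite{EFW}.

\begin{corollary}
Let $S=\Sym(V)$ with $\dim V=3$, and let $d\ge2$. In every characteristic there is a non-zero $\GL(V)$-equivariant graded $S$-module of finite length with a pure resolution of type $(0,1,d,d+1)$.
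\end{corollary}

\begin{proof}
Let $E$ be an equivariant supernatural bundle with roots $d-2$ and $-2$. The module $H^0_*(E)$ is $(d-1)$-regular, vanishes in degrees below $d-1$, and has depth at least two. So it has an equivariant linear resolution
\[
0\longrightarrow A_3\otimes S(-d)\longrightarrow A_2\otimes S(-d+1)\longrightarrow H^0_*(E)\longrightarrow0 .
\]
The same argument for $E^*$, whose roots are $-1$ and $-d-1$, gives after dualizing an exact sequence
\[
0\longrightarrow E\longrightarrow A_1\otimes\OO\longrightarrow A_0\otimes\OO(1)\longrightarrow0 .
\]
Take sections of all twists and splice the two sequences. The result is an equivariant resolution of the finite length module $H^1_*(E)$, with terms generated in degrees $-1,0,d-1,d$. This module is non-zero because $-1$ is not a root and $H^1(E(-1))$ is the only possible cohomology of $E(-1)$. Shifting degrees by one finishes the proof.
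\end{proof}

Two problems remain. The first is whether Theorem \ref{plane} holds on $\PP^n$ for $n\ge3$. Our argument does not extend as it stands, since the vanishing \eqref{unobstructed} relies on the dimension being two. The second is whether equivariant pure resolutions exist in positive characteristic for all degree sequences.

\begin{thebibliography}{99}

\bibitem{Andersen} H.~H. Andersen, \emph{The strong linkage principle}, J. Reine Angew. Math. \textbf{315} (1980), 53--59.

\bibitem{AndersenFrob} H.~H. Andersen, \emph{The Frobenius morphism on the cohomology of homogeneous vector bundles on $G/B$}, Ann. of Math. \textbf{112} (1980), 113--121.

\bibitem{Bott} R. Bott, \emph{Homogeneous vector bundles}, Ann. of Math. \textbf{66} (1957), 203--248.

\bibitem{EFW} D. Eisenbud, G. Fl{\o}ystad, and J. Weyman, \emph{The existence of equivariant pure free resolutions}, Ann. Inst. Fourier \textbf{61} (2011), 905--926.

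\bibitem{ESW} D. Eisenbud and F.-O. Schreyer, with an appendix by J. Weyman, \emph{Resultants and Chow forms via exterior syzygies}, J. Amer. Math. Soc. \textbf{16} (2003), 537--579.

\bibitem{ES} D. Eisenbud and F.-O. Schreyer, \emph{Betti numbers of graded modules and cohomology of vector bundles}, J. Amer. Math. Soc. \textbf{22} (2009), 859--888.

\bibitem{GR} Z. Gao and C. Raicu, \emph{Cohomology of line bundles on the incidence correspondence}, arXiv:2210.03656.

\bibitem{Griffith} W.~L. Griffith, \emph{Cohomology of flag varieties in characteristic $p$}, Illinois J. Math. \textbf{24} (1980), 452--461.

\bibitem{Haboush} W.~J. Haboush, \emph{A short proof of the Kempf vanishing theorem}, Invent. Math. \textbf{56} (1980), 109--112.

\bibitem{HL} A. Hirschowitz and Y. Laszlo, \emph{Fibr\'es g\'en\'eriques sur le plan projectif}, Math. Ann. \textbf{297} (1993), 85--102.

\bibitem{Jantzen} J.~C. Jantzen, \emph{Representations of algebraic groups}, 2nd ed., Math. Surveys Monogr. 107, Amer. Math. Soc., 2003.

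\bibitem{KMRR} A. Kyomuhangi, E. Marangone, C. Raicu, and E. Reed, \emph{Cohomology characters on the incidence correspondence}, arXiv:2609.01371.

\end{thebibliography}

\end{document}
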